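\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage, hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{1}}
\newcommand{\balpha}{{\boldsymbol{\alpha}}}
\newcommand{\bsigma}{{\boldsymbol{\sigma}}}
\newcommand{\biota}{{\boldsymbol{\iota}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\sgn}{sgn}

\title{The asymptotics of reflectable weighted walks, one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mishna and Simon determined the asymptotic number of centrally weighted walks in the orthant $\mathbb{N}^d$ for every stepset in $\{-1,0,1\}^d$ that is symmetric in each coordinate. Their proof is a singularity analysis of a multivariate rational function. We give a short elementary proof of the full result, including the leading constant. Once we fix which coordinates move at each step, a walk is a free choice of $d$ one-dimensional ballot paths. The weighted count is therefore an average of products of one-dimensional counts, taken at binomially distributed lengths. Stirling's formula and Hoeffding's inequality are enough to estimate this average.
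\end{abstract}

\section{Introduction}

Lattice walks confined to an orthant are hard to count in general, because the constraints on the different coordinates interact. Symmetric stepsets are among the few families for which explicit formulas are known in every dimension. For these, Mishna and Simon~\cite{MiSi} described how the asymptotics change as weights on the steps vary the drift. They observed that their formula resembles a product of $d$ one-dimensional formulas. In this paper we derive the formula from an exact identity that explains the resemblance.

\subsection{Reflectable walks}

A \emph{stepset} is a set $\mS\subseteq\{-1,0,1\}^d$. It is \emph{reflectable} if it is closed under changing the sign of any one coordinate, and \emph{nontrivial} if every coordinate is nonzero in some step. A \emph{walk} of length $n$ is a sequence of $n$ steps of $\mS$ whose partial sums all lie in $\mathbb{N}^d=\mathbb{Z}_{\geq 0}^d$.

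The usual route to these walks starts from a coefficient extraction, as in the reflection principle of Gessel and Zeilberger~\cite{GeZe}, and continues with analytic combinatorics in several variables~\cite{PeWi}. Melczer and Mishna~\cite{MeMi} treated the unweighted case in this way. Melczer and Wilson~\cite{MeWi} and Kroitor and Melczer~\cite{KrMe} then allowed one coordinate without symmetry. There is also a probabilistic theory of walks in cones~\cite{DeWa,Dura,GaRa}. It covers far more general steps and regions, but does not usually give explicit constants.

The closest precedent for our method is the Hadamard decomposition of Bostan, Bousquet-M\'elou, Kauers and Melczer~\cite[Section~5]{BBKM}. It builds certain orthant walks from two walks of lower dimension, with marked steps of the first recording when the second moves. Bogosel et al.~\cite{BPRT} studied the critical exponents of such models. Our decomposition applies the same idea to all coordinates at once. For the simple walk it is the familiar device of conditioning on the number of steps along each axis. We combine it with Cram\'er's exponential change of measure, a standard tool for walks with drift~\cite{Dura,GaRa}. None of these ingredients is new. Our contribution is to show that together they prove the whole theorem of~\cite{MiSi}.

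\subsection{Weighted walks}

Vectors are written in boldface, and $\bx^\bsigma:=x_1^{\sigma_1}\cdots x_d^{\sigma_d}$. Given a vector $\balpha$ of positive reals, a walk ending at $\biota$ has weight $\balpha^\biota$. We write $q_\balpha(n)$ for the total weight of the walks of length $n$. Up to a factor $\beta^n$, these are the \emph{central} weightings studied by Courtiel et al.~\cite{CMMR}. The \emph{inventory} of the stepset is $S(\bx):=\sum_{\bsigma\in\mS}\bx^\bsigma$.

\subsection{Main result and outline}

Put $a^+:=\max\{a,1\}$ and $\balpha^+:=(\alpha_1^+,\dots,\alpha_d^+)$. The leading constant is expressed through the proportions
\begin{equation}\label{eq:p}
p_k:=\frac{1}{S(\balpha^+)}\sum_{\bsigma\in\mS,\ \sigma_k\neq0}(\balpha^+)^\bsigma ,
\end{equation}
which are positive when $\mS$ is nontrivial. Let $Z_k:=\{\alpha_k\}$ if $\alpha_k\geq1$, and $Z_k:=\{1,-1\}$ if $\alpha_k<1$. For $z\in Z_k$ set
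\begin{equation}\label{eq:c}
c_k(z):=\begin{cases}
1-\alpha_k^{-2} & \alpha_k>1,\\[2pt]
\sqrt{2/\pi}\;p_k^{-1/2} & \alpha_k=1,\\[2pt]
\sqrt{2/\pi}\;p_k^{-3/2}\,(1-z\alpha_k)^{-2} & \alpha_k<1.
\end{cases}
\end{equation}
Finally, let $Z:=Z_1\times\dots\times Z_d$ and $\mC:=\{\bz\in Z: |S(\bz)|=S(\balpha^+)\}$.

\begin{thm}[Mishna and Simon]\label{thm:main}
Let $d\geq1$, let $\mS\subseteq\{-1,0,1\}^d$ be a nontrivial reflectable stepset, and let $\balpha$ be a vector of positive weights. Suppose that $r$ of the $\alpha_k$ are at most $1$, and that $m$ of these are less than $1$. Then, as $n\to\infty$,
\[
q_\balpha(n)\sim\gamma_n\cdot S(\balpha^+)^n\cdot n^{-r/2-m},
\qquad\text{where}\qquad
\gamma_n:=\sum_{\bz\in\mC}\bigl(\sgn S(\bz)\bigr)^n\prod_{k=1}^d c_k(z_k).
\]
The constant $\gamma_n$ is positive, and depends on $n$ only through its parity.
\end{thm}

The dependence on parity is unavoidable, and is noted in~\cite{MiSi} where the constant is computed. Since every $c_k(z)$ is positive, it occurs exactly when $S(\bz)<0$ for some $\bz\in\mC$.

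We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Section~\ref{sec:further} gives two further uses of the argument.

\begin{example}[The simple walks]\label{ex:simple}
Take $S(\bx)=\sum_k(x_k+1/x_k)$. For $d=3$ and $\balpha=(2,1,1/4)$ we have $S(\balpha^+)=13/2$, $p_2=p_3=4/13$ and $\mC=\{(2,1,1)\}$, so
\[
q_\balpha(n)\sim \frac34\cdot\frac2\pi\cdot\Bigl(\frac{13}{4}\Bigr)^{2}\cdot\frac{16}{9}\cdot\Bigl(\frac{13}{2}\Bigr)^n n^{-2}
=\frac{169}{6\pi}\Bigl(\frac{13}{2}\Bigr)^n n^{-2}.
\]
For $d=2$ and $\balpha=(1/2,1/2)$ we have $\mC=\{(1,1),(-1,-1)\}$, and the parity appears:
\[
q_\balpha(n)\sim\frac{256}{\pi}\Bigl(1+\frac{(-1)^n}{81}\Bigr)4^n n^{-3}.
\]
\end{example}

\subsection{Comparison to earlier formulas and proofs}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. It writes the generating function as a diagonal, locates the minimal critical points, and takes a residue for each weight above $1$. It then applies H\"ormander's expansion of Fourier--Laplace integrals, in which the first $m$ terms must be shown to vanish and the next one evaluated. The proof below needs none of these steps, and uses no generating functions or integrals. The analytic method does have the advantage of giving access to lower order terms.

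For $\balpha=\bo$ the theorem is the leading term of the formula of~\cite{MeMi}. In general, the factors~\eqref{eq:c} match those of~\cite{MiSi} on writing $p_k=2P_k/S(\balpha^+)$ for $\alpha_k\leq1$. Here $P_k$ must be the coefficient of $x_k$ in $S(\bx)$ evaluated at $\balpha^+$. The arXiv version of~\cite{MiSi} describes $P_k$ as a number of steps, which is the same unless some step moves both coordinate $k$ and a coordinate of weight above $1$. That version also gives $169/(3\pi)$ as the first constant of Example~\ref{ex:simple}, although the three factors it lists multiply to $169/(6\pi)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof has four steps:
\begin{enumerate}\setlength\itemsep{-.25em}
\item Write $q_\balpha(n)$ as the expectation of a product of one-dimensional counts of random lengths;
\item Estimate the one-dimensional counts;
\item Replace each random length by its mean, keeping only its parity;
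\item Average over the parities.
\end{enumerate}
Besides the law of large numbers, we use two textbook estimates. Let $B(N,h)$ be the number of words in $\{1,-1\}^N$ with sum $h$. It equals $\binom{N}{(N-h)/2}$ if $|h|\leq N$ and $h\equiv N \pmod 2$, and is $0$ otherwise. By Stirling's formula,
\begin{equation}\label{eq:stirling}
\max_h B(N,h)=O\bigl(2^N/\sqrt N\bigr),\qquad
B(N,h)\sim 2^N\sqrt{\frac{2}{\pi N}}\quad\text{for fixed $h$ and $N\equiv h \!\!\pmod 2$.}
\end{equation}
Hoeffding's inequality~\cite{Hoef} states that a binomial variable $X$ with parameters $n$ and $p$ satisfies
\begin{equation}\label{eq:hoeffding}
\PP(|X-pn|\geq t)\leq 2\exp(-2t^2/n)\qquad(t>0).
\end{equation}

\subsection{A product expression}

A \emph{ballot path} is a word in the letters $1,-1$ with nonnegative partial sums, and its \emph{height} is its total sum. Let $u_a(N)$ be the sum of $a^{\text{height}}$ over the ballot paths of length $N$, and normalize it as
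\[
f_a(N):=\frac{u_a(N)}{(a^++1/a^+)^N}.
\]

The \emph{support} of a step $\bsigma$ is the set $\{k:\sigma_k\neq0\}$. Let $\mI$ be the family of supports that occur in $\mS$. Since $\mS$ is reflectable, it contains all $2^{|I|}$ steps with support $I$ for each $I\in\mI$. Hence
\begin{equation}\label{eq:S}
S(\bx)=\sum_{I\in\mI}\ \prod_{k\in I}\Bigl(x_k+\frac1{x_k}\Bigr),
\qquad\text{and}\qquad
\nu(I):=\frac{1}{S(\balpha^+)}\prod_{k\in I}\Bigl(\alpha_k^++\frac1{\alpha_k^+}\Bigr)
\end{equation}
is a probability distribution on $\mI$. Draw $I_1,\dots,I_n$ independently from $\nu$, and let $N_k$ be the number of these sets that contain $k$. By~\eqref{eq:p}, the variable $N_k$ is binomial with parameters $n$ and $p_k$.

\begin{proposition}\label{prop:product}
For every $n$, $\displaystyle\quad q_\balpha(n)=S(\balpha^+)^n\;\EE\prod_{k=1}^d f_{\alpha_k}(N_k)$.
\end{proposition}

\begin{proof}
Fix $I_1,\dots,I_n\in\mI$. To choose steps with these supports is to choose, freely for each $k$, the word of $N_k$ signs by which coordinate $k$ moves. The steps form a walk exactly when all $d$ words are ballot paths, and the heights of the paths are then the coordinates of the endpoint. So the walks with these supports have total weight
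\[
\prod_k u_{\alpha_k}(N_k)
=\prod_k\Bigl(\alpha_k^++\frac1{\alpha_k^+}\Bigr)^{N_k} f_{\alpha_k}(N_k)
=S(\balpha^+)^n\,\nu(I_1)\cdots\nu(I_n)\prod_k f_{\alpha_k}(N_k).
\]
Now sum over $I_1,\dots,I_n$.
\end{proof}

\subsection{One dimension}

The next lemma is classical; see~\cite[Chapter~III]{Fell} and~\cite{BaFl}. We include its proof.

\begin{lemma}\label{lem:one}
We have $0\leq f_a(N)\leq1$, and $N^{e(a)}f_a(N)=g_a(N)+o(1)$ as $N\to\infty$, where
\[
\begin{array}{c|ccc}
 & a>1 & a=1 & a<1\\ \hline
e(a) & 0 & 1/2 & 3/2\\[2pt]
g_a(N) & 1-a^{-2} & \sqrt{2/\pi} & \sqrt{2/\pi}\,\bigl((1-a)^{-2}+(-1)^N(1+a)^{-2}\bigr).
\end{array}
\]
\end{lemma}

\begin{proof}
Heights are nonnegative, so $u_a(N)\leq u_{a^+}(N)\leq(a^++1/a^+)^N$, which gives the bound. Next, flip all the letters that follow the first visit to $-1$. This matches the words of sum $h\geq0$ that are not ballot paths with the words of sum $-h-2$. Therefore
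\begin{equation}\label{eq:ballot}
u_a(N)=\sum_{h\geq0}a^h\bigl(B(N,h)-B(N,h+2)\bigr)=\sum_{h\geq0}a^h\,\frac{h+1}{N+1}\,B(N+1,h+1),
\end{equation}
where the second form comes from $\binom Nj-\binom N{j-1}=\frac{N-2j+1}{N+1}\binom{N+1}j$.

\emph{Weights $a\geq1$.} Let $X$ be a sum of $N$ independent signs, each equal to $1$ with probability $a/(a+1/a)$. Then $\PP(X=h)=a^hB(N,h)/(a+1/a)^N$, and the first sum in~\eqref{eq:ballot} gives
\[
f_a(N)=\PP(X\geq0)-a^{-2}\,\PP(X\geq2).
\]
If $a>1$, both probabilities tend to $1$ by the law of large numbers. If $a=1$, the difference is $2^{-N}(B(N,0)+B(N,1))$, which is asymptotic to $\sqrt{2/(\pi N)}$ by~\eqref{eq:stirling}.

\emph{Weights $a<1$.} The second sum in~\eqref{eq:ballot} gives
\[
N^{3/2}f_a(N)=\sum_{h\geq0,\ h\equiv N\,(2)}(h+1)a^h\cdot\frac{N^{3/2}\,B(N+1,h+1)}{(N+1)\,2^N}.
\]
By~\eqref{eq:stirling}, the fraction is uniformly bounded and tends to $2\sqrt{2/\pi}$ for each fixed $h$. Apply dominated convergence along even $N$ and along odd $N$, and note that
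\[
2\sum_{h\geq 0,\ h\equiv N\,(2)}(h+1)a^h=(1-a)^{-2}+(-1)^N(1+a)^{-2}.\qedhere
\]
\end{proof}

\subsection{Subexponential growth}\label{sec:subexp}

Write $e_k:=e(\alpha_k)$, so that $e_1+\dots+e_d=\frac12(r-m)+\frac32m=r/2+m$. Consider the event that $|N_k-p_kn|<n^{2/3}$ for all $k$. Since $p_k>0$, on this event $N_k\to\infty$ and $N_k/n\to p_k$ uniformly. Lemma~\ref{lem:one} then gives, again uniformly,
\[
n^{r/2+m}\prod_k f_{\alpha_k}(N_k)=\prod_k p_k^{-e_k}g_{\alpha_k}(N_k)+o(1).
\]
By~\eqref{eq:hoeffding}, the complementary event has probability at most $2d\exp(-2n^{1/3})$. On it the left side is at most $n^{r/2+m}$ and the product on the right is bounded, so it contributes $o(1)$ to both expectations. Proposition~\ref{prop:product} now yields
\begin{equation}\label{eq:mean}
\frac{q_\balpha(n)}{S(\balpha^+)^n\,n^{-r/2-m}}=\EE\prod_k p_k^{-e_k}g_{\alpha_k}(N_k)+o(1).
\end{equation}

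\subsection{The constant}

Comparing~\eqref{eq:c} with Lemma~\ref{lem:one} shows that $p_k^{-e_k}g_{\alpha_k}(N)=\sum_{z\in Z_k}c_k(z)(\sgn z)^N$. For $\bz\in Z$ we have $|z_k|=\alpha_k^+$, so the independence of $I_1,\dots,I_n$ and~\eqref{eq:S} give
\[
\EE\prod_k(\sgn z_k)^{N_k}=\Bigl(\sum_{I\in\mI}\nu(I)\prod_{k\in I}\sgn z_k\Bigr)^n=\Bigl(\frac{S(\bz)}{S(\balpha^+)}\Bigr)^n .
\]
The ratio is an average of signs, so it lies in $[-1,1]$, and it equals $\pm1$ exactly when $\bz\in\mC$. Expanding the product in~\eqref{eq:mean}, we obtain
\begin{equation}\label{eq:constant}
\EE\prod_k p_k^{-e_k}g_{\alpha_k}(N_k)=\sum_{\bz\in Z}\Bigl(\frac{S(\bz)}{S(\balpha^+)}\Bigr)^n\prod_k c_k(z_k)=\gamma_n+o(1).
\end{equation}
Each $g_{\alpha_k}$ takes at most two values, both positive, so the left side of~\eqref{eq:constant} is bounded away from $0$. As $\gamma_{n+2}=\gamma_n$, it follows that $\gamma_n>0$. Equations~\eqref{eq:mean} and~\eqref{eq:constant} prove Theorem~\ref{thm:main}.\qed

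\medskip
The extension to non-central weights given in~\cite{MiSi} needs no further work.

\begin{corollary}[Non-central weights]\label{cor:noncentral}
Give each step $\bsigma$ an additional weight $\omega_\bsigma>0$ that is unchanged by sign changes of its coordinates. Then Theorem~\ref{thm:main} holds with each term of $S(\bx)$, and of the sum in~\eqref{eq:p}, multiplied by $\omega_\bsigma$.
\end{corollary}

\begin{proof}
The weight $\omega_\bsigma$ depends only on the support $I$ of $\bsigma$; call it $\omega_I$. Insert the factor $\omega_I$ before both products in~\eqref{eq:S}. The walks with supports $I_1,\dots,I_n$ gain the factor $\omega_{I_1}\cdots\omega_{I_n}$, so Proposition~\ref{prop:product} still holds. The rest of the proof is unchanged.
\end{proof}

\section{Further observations and future work}\label{sec:further}

Setting $\alpha_k=0$, with $0^0=1$, selects the walks whose $k$-th coordinate ends at $0$. The proof above used $\alpha_k\neq0$ only to show that $\gamma_n$ is positive. Thus $q_\balpha(n)=S(\balpha^+)^n n^{-r/2-m}(\gamma_n+o(1))$ for all nonnegative $\balpha$. This covers walks ending on any face of the orthant. In particular, the number of excursions is $S(\bo)^n n^{-3d/2}(\gamma_n+o(1))$, where $\gamma_n$ may now vanish for odd $n$.

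The argument also tolerates one coordinate without symmetry. Suppose that the steps carry positive weights $\omega_\bsigma$, that the weighted stepset is symmetric in the first $d-1$ coordinates, and that every coordinate can move in both directions. Let $w_+$ and $w_-$ be the total weights of the steps with $\sigma_d=1$ and $\sigma_d=-1$. Put
\[
\rho:=\max\bigl\{1,\sqrt{w_-/w_+}\bigr\},\qquad
\mu:=\sum_{\bsigma\in\mS}\omega_\bsigma\rho^{\sigma_d},\qquad
p_k:=\frac1\mu\sum_{\bsigma\in\mS,\ \sigma_k\neq0}\omega_\bsigma\rho^{\sigma_d}.
\]

\begin{proposition}\label{prop:mostly}
Let $s_n$ and $h_n$ be the total weights of the sequences of $n$ steps that stay in the orthant and in the half-space $x_d\geq0$, respectively. Then $s_n\sim h_n\prod_{k<d}\sqrt{2/(\pi p_kn)}$.
\end{proposition}

\begin{proof}
Draw $n$ independent steps with probabilities $\omega_\bsigma\rho^{\sigma_d}/\mu$, and let $N_k$ count those with $\sigma_k\neq0$. Let $W=\rho^{-y}$ if the last coordinate stays nonnegative and ends at $y$, and $W=0$ otherwise. Then $0\leq W\leq1$ and $h_n=\mu^n\,\EE W$. Given the supports and the last coordinates of the steps, the remaining signs are independent and uniform. Splitting on the event of Section~\ref{sec:subexp}, we get
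\[
\frac{s_n}{\mu^n}=\EE\Bigl[W\prod_{k<d}f_1(N_k)\Bigr]=(1+o(1))\,\EE W\prod_{k<d}\sqrt{\frac2{\pi p_kn}}+O\bigl(\exp(-2n^{1/3})\bigr).
\]
Now $h_n$ counts a one-dimensional model, with weight $\sqrt{w_+w_-}$ on the steps $\pm1$, possibly a zero step, and $\alpha=\sqrt{w_+/w_-}$. Its exponential growth in Corollary~\ref{cor:noncentral} is $\mu$. That corollary shows that $\EE W$ has order at least $n^{-3/2}$, so the error term is negligible.
\end{proof}

Since Corollary~\ref{cor:noncentral} gives $h_n$ explicitly, this recovers the leading terms found in~\cite{MeWi} for nonzero drift and in~\cite{KrMe} for zero drift.

Our method depends on the reflections acting on separate coordinates. We do not know whether there is a comparable argument for other Weyl chambers, such as the weighted walks of type $A_2$ studied by Greenwood and Simon~\cite{GrSi}.

\end{document}
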